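# Partial regularity for parabolic double phase systems up to the sharp gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nondegenerate parabolic systems with growth $|\xi|^p+a(x,t)|\xi|^q$, where $a$ is $\alpha$-Hölder continuous in $x$. Partial Hölder continuity of the gradient was known for $q-p<\min\{\frac{\alpha p}{n+2},1\}$. We prove it for $q-p\le\min\{\alpha,\frac{2(p+\alpha)}n\}$, with the optimal Hölder exponent, for coefficients that are only measurable in time and solutions that need not be bounded. For large $p$ we obtain further ranges and remove the restriction $q<p+1$. We also construct weak solutions whose singular sets have positive measure. For $p\le n\le 2+2p/\alpha$, partial regularity of all weak solutions therefore holds if and only if $q\le p+\alpha$.

## 1. Introduction

### Setting

Let $n\ge2$ and $N\ge1$, let $\Omega\subset\mathbb R^n$ be bounded and open, and put $\Omega_T=\Omega\times(0,T)$. We write $z=(x,t)$ and $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. We study
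$$\partial_tu-\operatorname{div}A(z,Du)=0,\qquad u:\Omega_T\to\mathbb R^N.\tag{1}$$
Let $H(z,s)=s^p+a(z)s^q$. Throughout, $a$ and $A$ are Borel functions, $A$ is $C^1$ in $\xi$, and the following hypotheses hold.

**(H0)** We have $1<p\le q$, $p\ge\frac{2n}{n+2}$, $0<\alpha\le1$, and
$$0\le a\le L,\qquad |a(x,t)-a(y,t)|\le L|x-y|^\alpha .$$

**(H1)** For some $\nu>0$,
$$|A(z,\xi)|+(1+|\xi|)|D_\xi A(z,\xi)|\le L\frac{H(z,1+|\xi|)}{1+|\xi|},\qquad D_\xi A(z,\xi)\eta:\eta\ge\nu\frac{H(z,1+|\xi|)}{(1+|\xi|)^2}|\eta|^2 .$$

**(H2)** There is $\beta\in(0,1)$ and, for each $K$, a constant $L_K$ and a modulus of continuity $\omega_K$, such that for $|\xi|,|\xi'|\le K$,
$$|A(x,t,\xi)-A(y,t,\xi)|\le L_K|x-y|^\beta,\qquad |D_\xi A(z,\xi)-D_\xi A(z,\xi')|\le\omega_K(|\xi-\xi'|).$$

The model is
$$A(z,\xi)=(1+|\xi|^2)^{\frac{p-2}2}\xi+a(z)(1+|\xi|^2)^{\frac{q-2}2}\xi.\tag{2}$$

A *weak solution* is a distributional solution $u\in L^\infty_{\rm loc}(0,T;L^2_{\rm loc})\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc})$ with $H(\cdot,|Du|)\in L^1_{\rm loc}$. It is *partially regular* if $Du$ is locally Hölder continuous on an open set of full measure.

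### Previous results

To our knowledge, the best partial regularity theorem for (1) is that of Ok, Scilla and Stroffolini [OSS]. They assume $a\in C^{0,\alpha,\alpha/2}$ and
$$p>\frac{2n}{n+2},\qquad q<\min\Big\{p+\frac{\alpha p}{n+2},\ p+1\Big\}.$$
Their assumptions on $A$ involve a Hölder exponent $\beta_0\in(0,1)$ in space and time, and imply (H1) and (H2) with $\beta=\min\{\alpha,\beta_0\}$. Their argument gives Hölder exponents below $\frac14\min\{\beta_0,\alpha-(n+2)\frac{q-p}p\}$.

Higher integrability of the gradient is known for $p\ge2$, also for degenerate systems, when $q\le p+\frac{2\alpha}{n+2}$ [KKM]. For bounded solutions it is known when $q\le p+\alpha$ [KO, CGK]. These results do not give continuity of the gradient.

In the stationary energy space, smooth functions are dense for $q\le p+\alpha\max\{1,\frac pn\}$ [BGS2]. They need not be dense for $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$ [BDS1]. The range in between was recently settled in favour of density [SD]. Minimizers with fractal singular sets were constructed in [FMM, BDS2].

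### New results

We shall use the condition
$$q\le p+\frac{2(p+\alpha)}n.\tag{$*$}$$

**Theorem 1.** *Let $u$ be a weak solution of (1), and assume one of the following.*

- **(a)** *$q\le p+\alpha$, and $(*)$ holds.*
- **(b)** *$q\le p+\alpha$, and $u$ is locally bounded.*
- **(c)** *$a\in C^{0,\alpha,\alpha/2}$ and $q\le p+\frac{\alpha p}{n+2}$.*
- **(d)** *$a$ is independent of $t$, $p>n$, and $q\le p+\alpha\frac{p-1}{n-1}$.*
- **(e)** *$Du\in L^q_{\rm loc}$, and $(*)$ holds.*

*Let $\mathcal R$ be the set of $z_0\in\Omega_T$ for which some $P\in\mathbb R^{N\times n}$ satisfies*
$$\liminf_{r\to0}\ r^{-n-2}\int_{Q_r(z_0)}H(z,|Du-P|)\,dz=0.\tag{3}$$
*Then $\mathcal R$ is open, $|\Omega_T\setminus\mathcal R|=0$, and $Du\in C^{0,\beta,\beta/2}_{\rm loc}(\mathcal R)$ with $\beta$ as in (H2). If $q\le p+1$, the set $\mathcal R$ is unchanged when the integrand in (3) is replaced by $|Du-P|^p$.*

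Condition $(*)$ is automatic in cases (c) and (d). In case (a) it is automatic when $n\le2+2p/\alpha$, and so always when $n\le4$.

**Theorem 2.** *Let $p,q,\alpha$ be as in (H0), $N=1$, $\Omega=(0,1)^n$, $T=1$ and $\varepsilon>0$. Suppose that*
$$\text{(i)}\quad q>p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}\qquad\text{or}\qquad\text{(ii)}\quad q>p+\frac{2(p+\alpha)}{n-1}.$$
*Then there are a time-independent coefficient $0\le a\in C^{0,\alpha}$, a weak solution $u\in C([0,1];L^2(\Omega))$ of the model equation (1), (2), and a set $\Sigma\subset\Omega_T$ with $|\Sigma|>1-\varepsilon$, such that $Du$ is essentially unbounded in every neighbourhood of every point of $\Sigma$.*

Together the two theorems give exact thresholds.

**Corollary 3.** *Let $n\le2+2p/\alpha$.*

1. *If $p\le n$, all weak solutions of all systems satisfying (H0)–(H2) are partially regular if and only if $q\le p+\alpha$.*
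2. *For time-independent $a$ and every admissible $p$, the same holds if and only if $q\le p+\alpha\max\{1,\frac{p-1}{n-1}\}$.*

Case (c) contains the theorem of [OSS]. It adds the endpoint $q=p+\frac{\alpha p}{n+2}$, adds $p=\frac{2n}{n+2}$ for $n\ge3$, and removes the restriction $q<p+1$. Their description of the singular set also follows. Indeed, outside their sets $\Sigma_1\cup\Sigma_2$ the means of $Du$ stay bounded and the $L^p$ mean oscillation of $Du$ tends to zero along a sequence of radii, so the last sentence of Theorem 1 applies.

Case (a) gives a strictly larger gap whenever $p<n+2$, and needs no continuity in time. For $n=3$, $p=2$, $\alpha=1$, the range $q<12/5$ becomes the optimal range $q\le3$. The exponent $\beta$ is also optimal, as shown by $A=c(x_1)\xi$ and $u=\int_0^{x_1}c(s)^{-1}ds$.

We do not determine the exact threshold in two situations. If $n>2+2p/\alpha$, the interval $\frac{2(p+\alpha)}n<q-p\le\min\{\alpha,\frac{2(p+\alpha)}{n-1}\}$ remains open. If $p>n$ and $a$ depends on time, a gap remains between cases (a), (c) and Theorem 2(i).

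### Method and notation

We separate two questions: whether the local energy identity holds (§3), and whether it implies partial regularity (§§4–5). The main point is that the second needs only $(*)$. This follows from a weighted interpolation inequality (§2) and an excess that includes the $L^\infty_tL^2_x$ norm. Decay of the excess is proved by blow-up, as in [E]. No higher integrability is used.

We write $L^H$ for the space with norm $\|f\|_p+\|a^{1/q}f\|_q$. A *flux* is a field $b=b_1+a^{1/q}b_2$ with $b_1\in L^{p'}$ and $b_2\in L^{q'}$. For a flux $b$, the map $f\mapsto\int b:f$ is continuous on $L^H$. By (H1), $A(\cdot,Du)$ is locally a flux. We put $\sigma=\frac{2n}{n+2}\in[1,2)$, so that $W^{1,p}\subset W^{1,\sigma}\subset L^2$ on balls and cubes.

## 2. A weighted interpolation inequality

**Lemma 4.** *Let $B\subset\mathbb R^n$ be a ball of radius in $[\frac12,1]$, let $0\le a\le L$ and $[a]_\alpha\le L$ on $B$, and let $w\in W^{1,p}(B)$. Assume either $(*)$ or $[a]_\alpha\|w\|_\infty^{q-p}\le M$. Then for $0<\delta\le1$,*
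$$\int_Ba|w|^q\le C\delta^q\int_Ba|Dw|^q+C\delta^{-nq}\|w\|_{W^{1,p}(B)}^p\|w\|_{L^2(B)}^{q-p}+C\int_B|w|^p.\tag{4}$$
*The constant depends only on $n,N,p,q,\alpha,L$ and, in the second case, on $M$.*

*Proof.* After a bi-Lipschitz change of variables, $B$ is the unit cube. On a dyadic cube $J$ of side $d$, Poincaré's inequality gives
$$\int_J|w|^q\le Cd^q\int_J|Dw|^q+Cd^n\Big(d^{-n}\int_J|w|\Big)^q.\tag{5}$$

Assume $(*)$. We use the phase alternative of [CM] as a stopping rule. Call $J$ *good* if $d\le\delta$ and $\inf_Ja\ge d^\alpha$. The maximal good cubes are disjoint and cover $\{a>0\}$ up to a null set. On each of them,
$$\sup_Ja\le C\inf_Ja,\qquad\sup_Ja\le C(d/\delta)^\alpha.$$
The second bound holds because either $2d>\delta$, or $\inf a<(2d)^\alpha$ on the parent of $J$.

Let $m=\max\{1,\frac{nq}{n+\alpha}\}\le q$. By Hölder's inequality,
$$d^{n+\alpha}\Big(d^{-n}\int_J|w|\Big)^q\le\Big(\int_J|w|^m\Big)^{q/m}.$$
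Multiply (5) by $\sup_Ja$ and sum over the maximal good cubes. Since $q/m\ge1$, this gives
$$\int_Ba|w|^q\le C\delta^q\int_Ba|Dw|^q+C\delta^{-\alpha}\|w\|_{L^m(B)}^q.$$
The Gagliardo–Nirenberg inequality on the cube gives $\|w\|_m^q\le C\|w\|_{W^{1,p}}^p\|w\|_2^{q-p}$, provided
$$\frac qm\ge1-\frac pn+\frac{q-p}2.$$
For $m=1$ this condition is clear. For $m=\frac{nq}{n+\alpha}$ it is exactly $(*)$. This proves (4).

In the second case, use all dyadic cubes of side $d\in(\delta/2,\delta]$ and the bound $a\le\inf_Ja+C[a]_\alpha$. Then (5) gives
$$\int_Ba|w|^q\le C\delta^q\int_Ba|Dw|^q+C\delta^{-nq}\|w\|_1^q+CM\int_B|w|^p,$$
which implies (4). ∎

## 3. The local energy identity

Below, $\mu_h$ is a standard even mollifier at scale $h$.

**Lemma 5.** *Let $k_h\ge0$ be an approximate identity, in $x$ or in $(x,t)$, such that $|a(z)-a(z-y)|\le Ch^\alpha$ for $y\in\operatorname{supp}k_h$. Let the functions $f_h$ be supported in a fixed compact subset of the domain. Suppose that, for some $0\le\phi\in L^H$,*
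$$f_h\to f\ \text{in }L^1,\qquad|f_h|\le Ck_h*\phi,\qquad h^\alpha\|f_h\|_\infty^{q-p}\le C.$$
*Then $f_h\to f$ in $L^H$.*

*Proof.* Let $a_h(z)=\inf\{a(z-y):y\in\operatorname{supp}k_h\}$. The hypotheses and Jensen's inequality give
$$H(z,|f_h|)\le C|f_h|^p+a_h(z)|f_h|^q\le C\,k_h*H(\cdot,\phi).$$
The right side converges in $L^1$, so Vitali's theorem applies. ∎

The next lemma is needed only in case (d). Density in this range is due to [SD, Corollary 1.8]. We include a short proof of the form we use.

**Lemma 6.** *Let $p>n$, $q\le p+\alpha\frac{p-1}{n-1}$, and $0\le a\in C^{0,\alpha}(B)$. If $w\in W^{1,p}(B)$ has compact support and $Dw\in L^H$, there are $w_h\in C_c^\infty(B)$ with $w_h\to w$ uniformly and $Dw_h\to Dw$ in $L^H$.*

*Proof.* We may take $w$ scalar and continuous, and extend it by zero. Put $\Lambda=h^{-(n-1)/(p-1)}$. In a grid of side $h$, call a cube $J$ *bad* if $h^{-n}\int_{3J}|Dw|^p>\Lambda^p$. Let $U_h$ be the union of the closed cubes $3J$ with $J$ bad. Then $|U_h|\le C\Lambda^{-p}\|Dw\|_p^p\to0$.

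For bad $J$, Morrey's inequality gives
$$\operatorname*{osc}_{3J}w\le Ch\Big(h^{-n}\int_{3J}|Dw|^p\Big)^{1/p}\le Ch^{1-n}\Lambda^{1-p}\int_{3J}|Dw|^p=C\int_{3J}|Dw|^p.$$
So $S_h=w(U_h)$ is a finite union of intervals, and $|S_h|\le C\int_{U_h}|Dw|^p\to0$.

Define $\tilde w_h=\int_0^{w}1_{\mathbb R\setminus S_h}(s)\,ds$. Then $\tilde w_h\to w$ uniformly and $D\tilde w_h=1_{\{w\notin S_h\}}Dw$. The finite measure $S\mapsto\int_{\{w\in S\}}|Dw|$ is absolutely continuous, so $D\tilde w_h\to Dw$ in $L^1$.

Set $w_h=\mu_h*\tilde w_h$. Its gradient vanishes on bad cubes and is at most $C\Lambda$ on the others. Also $|Dw_h|\le\mu_h*|Dw|$ and $h^\alpha\Lambda^{q-p}\le1$. Lemma 5 concludes the proof. ∎

**Proposition 7.** *Let $v\in L^\infty(-1,1;L^2(B_1))$ satisfy $v,Dv\in L^H(Q_1)$ and $\partial_tv=\operatorname{div}b$ for a flux $b$. Assume that $q\le p+\alpha$, or (c), or (d), or $Dv\in L^q(Q_1)$. Then*
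$$\frac12\int_{Q_1}|v|^2\partial_t\zeta=\int_{Q_1}b:D(\zeta v)\qquad\text{for all }\zeta\in C_c^\infty(Q_1).\tag{6}$$

*Proof.* **The case $q\le p+\alpha$.** We use a doubly mollified truncation, following [BGS1]. Boundedness of the truncation is exploited as in [BGS2].

Take $\Phi\in C_c^\infty(\mathbb R^N)$. Mollifying in $x$ only, set
$$v_h=\mu_h*v,\qquad\varphi_h=\mu_h*\big(\zeta\nabla\Phi(v_h)\big).$$
Since $\partial_tv_h=\operatorname{div}(\mu_h*b)\in L^1_{\rm loc}$, the chain rule gives
$$\int\Phi(v_h)\,\partial_t\zeta=\int b:D\varphi_h.\tag{7}$$
We have $D\varphi_h\to D(\zeta\nabla\Phi(v))$ in $L^1$, and
$$|D\varphi_h|\le C\,\mu_h*\mu_h*(1+|Dv|).\tag{8}$$
Moreover $|D\varphi_h|\le C/h$, because $\varphi_h$ is the mollification of a uniformly bounded function. By Lemma 5, $D\varphi_h$ converges in $L^H$. Thus (7) yields
$$\int\Phi(v)\,\partial_t\zeta=\int b:D\big(\zeta\nabla\Phi(v)\big).\tag{9}$$

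Now fix $\Phi$ with $\Phi(y)=\frac12|y|^2$ for $|y|\le1$, and apply (9) to $\Phi_k(y)=k^2\Phi(y/k)$. Uniformly in $k$,
$$|\Phi_k(y)|\le C|y|^2,\qquad|\nabla\Phi_k(y)|\le C|y|,\qquad|\nabla^2\Phi_k|\le C.$$
Since $|b|(|v|+|Dv|)\in L^1$, dominated convergence gives (6).

**The case $Dv\in L^q$.** Now (8) gives convergence of $D\varphi_h$ in $L^q\subset L^H$. The rest is unchanged.

**Case (c).** Run the same argument with a space-time mollifier supported in $Q_h$, as in [OSS]. By (8) and Hölder's inequality, $|D\varphi_h|\le Ch^{-(n+2)/p}$. Lemma 5 applies because $(n+2)(q-p)/p\le\alpha$.

**Case (d).** Let $v_h$ and $b_h$ be mollifications in $t$ only. For each $t$, $b_h(t)$ is a flux on $B_1$, and $\operatorname{div}b_h(t)=\partial_tv_h(t)\in L^2$. By Lemma 6 we may test this equation with $\zeta v_h(t)$. Integrating in $t$ gives (6) for $(v_h,b_h)$. Mollification in time commutes with multiplication by $a^{1/q}$, so we may let $h\to0$. ∎

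## 4. Energy estimates

In §§4–5, $u$ satisfies the hypotheses of Theorem 1. Put
$$g(z,s)=(1+s)^{p-2}s+a(z)(1+s)^{q-2}s,\qquad G(z,s)=s\,g(z,s),\qquad\bar q=\max\{q,2\}.$$
The function $g$ is increasing in $s$, and $g(z,\tau s)\le\tau^{\bar q-1}g(z,s)$ for $\tau\ge1$. We have $G\simeq s^2$ for bounded $s$, and $G\simeq H$ for $s\ge1$.

For an affine map $\ell=\ell(x)$, define the excess
$$E(z_0,r,\ell)=r^{-n-2}\Big(\operatorname*{ess\,sup}_{|t-t_0|<r^2}\int_{B_r(x_0)}|u-\ell|^2dx+\int_{Q_r(z_0)}G(z,|Du-D\ell|)\,dz\Big).$$

### Rescaling

Let $Q_r(z_0)\Subset\Omega_T$, $r\le1$, $P=D\ell$ and $|P|\le K$. Constants may depend on $K$. For $z\in Q_1$ write $\hat z=(\hat x,\hat t)=(x_0+rx,t_0+r^2t)$, and set
$$v(z)=\frac{(u-\ell)(\hat z)}r,\qquad b(z)=A(\hat z,P+Dv)-A(x_0,\hat t,P),\qquad\mathcal A(t)=D_\xi A(x_0,\hat t,P).$$
Then $\partial_tv=\operatorname{div}b$. On $Q_1$ we evaluate $a,H,g,G$ at $\hat z$ and omit this argument. The rescaled coefficient satisfies $[a]_\alpha\le Lr^\alpha$. Put
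$$F(\rho)=\operatorname*{ess\,sup}_{|t|<\rho^2}\int_{B_\rho}|v|^2+\int_{Q_\rho}G(|Dv|)=\rho^{n+2}E(z_0,\rho r,\ell).$$

In case (b) we shrink the domain so that $u$ is bounded, and let constants depend on $\|u\|_\infty$. Every $\ell$ used below either has excess at most $1$, or makes a weighted mean of $u-\ell$ vanish. The oscillation of $u-\ell$ on $Q_r(z_0)$ is bounded, so in both situations $|v|\le C/r$. Hence $[a]_\alpha\|v\|_\infty^{q-p}\le C$.

In all other cases $(*)$ holds. So (4) always applies, with a uniform constant, to the time slices of $v$ and of $(|v|-1)_+$. In particular $v\in L^H(Q_1)$, and the identity (6) holds.

We claim the following pointwise estimates, where $0<\delta\le1$:
$$|b|\le C\big(g(|Dv|)+r^\beta\big),\qquad b:Dv\ge cG(|Dv|)-Cr^{2\beta},\tag{10}$$
$$|b-\mathcal A(t)Dv|\le Cr^\beta+\omega_{K+1}(\delta)|Dv|+C\delta^{-1}G(|Dv|).\tag{11}$$

For (10), use (H2) to write $b=\int_0^1D_\xi A(\hat z,P+\tau Dv)Dv\,d\tau+O(r^\beta)$. We have $1+|P+\tau\xi|\simeq1+\tau|\xi|$, and $\int_0^1(1+\tau s)^{m-2}d\tau\simeq(1+s)^{m-2}$ for $m>1$. So (H1) gives the bound on $|b|$, and also $b:Dv\ge2cG(|Dv|)-Cr^\beta|Dv|$. It remains to note that $Cr^\beta s\le cG(s)+C'r^{2\beta}$. For large $s$ this holds because $p>1$, and for bounded $s$ it is Young's inequality.

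Where $|Dv|\le\delta$, estimate (11) follows from (H2). Where $|Dv|>\delta$, it follows from (10) and the bound $s+g(s)\le CG(s)/\delta$ for $s>\delta$.

### Caccioppoli inequalities

**Lemma 8.** *For $\frac12\le\rho<R\le1$,*
$$F(\rho)\le\frac C{R-\rho}\Big(\int_{Q_R}\big(|v|^2+g(|Dv|)|v|\big)+r^{2\beta}\Big).\tag{12}$$
*Moreover,*
$$F(\tfrac12)\le C\int_{Q_1}\big(|v|^2+G(|v|)\big)+Cr^{2\beta}.\tag{13}$$

*Proof.* Take $\eta\in C_c^\infty(Q_R)$ with $0\le\eta\le1$, $\eta=1$ on $Q_\rho$, and $|D\eta|+|\partial_t\eta|\le C/(R-\rho)$. In (6), let $\zeta$ approximate $\eta^{\bar q}1_{\{t<\tau\}}$ for almost every $\tau$. Using (10), we obtain
$$\operatorname*{ess\,sup}_t\int\eta^{\bar q}|v|^2dx+\int\eta^{\bar q}G(|Dv|)\,dz\le\frac C{R-\rho}\Big(\int_{Q_R}\big(|v|^2+\eta^{\bar q-1}g(|Dv|)|v|\big)+r^{2\beta}\Big).$$
This gives (12). For (13), absorb the gradient term by means of
$$\eta^{\bar q-1}g(s)s'\le\varepsilon\eta^{\bar q}G(s)+\varepsilon^{1-\bar q}G(s'),\qquad0<\varepsilon\le1.$$
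This inequality follows by distinguishing $s'\le\varepsilon\eta s$ from $s'>\varepsilon\eta s$. ∎

When the excess is small, the nonquadratic part of (13) is negligible.

**Lemma 9.** *There is a constant $C_0$ with the following property. For each $\varepsilon>0$ there is $\varepsilon'\in(0,1]$ such that $F(1)\le\varepsilon'$ implies*
$$F(\tfrac12)\le C_0\Big(\int_{Q_1}|v|^2+r^{2\beta}\Big)+\varepsilon F(1).$$

*Proof.* Write $e=F(1)\le1$ and $w=(|v|-1)_+$. Pointwise,
$$G(|v|)\le C\big(|v|^2+H(w)\big),\qquad H(|Dw|)\le C\big(G(|Dv|)+|v|^2\big),\qquad w+w^2\le|v|^2.$$
The second inequality uses that $Dw=0$ where $|v|\le1$. Thus $\int_{Q_1}H(|Dw|)\le Ce$, and $\|w(t)\|_1+\|w(t)\|_2^2\le e$ for almost every $t$.

By Ehrling's inequality $\|w\|_p^p\le\delta\|Dw\|_p^p+C_\delta\|w\|_1^p$ on $B_1$,
$$\int_{Q_1}w^p\le C\delta e+C_\delta e^p.$$
In particular $\int\|w(t)\|_{W^{1,p}}^pdt\le Ce$. If $q=p$, then $aw^q\le Lw^p$. If $q>p$, Lemma 4 gives
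$$\int_{Q_1}aw^q\le C\delta e+C_\delta\big(e^{1+\frac{q-p}2}+e^p\big).$$
Insert these bounds in (13). Choose first $\delta$ and then $\varepsilon'$ small. ∎

Condition (3) concerns only the gradient. The next lemma shows that it makes the whole excess small.

**Lemma 10.** *Let $r_k\to0$. Suppose that either*
$$r_k^{-n-2}\int_{Q_{r_k}(z_0)}H(z,|Du-P|)\to0,$$
*or $q\le p+1$ and $r_k^{-n-2}\int_{Q_{r_k}(z_0)}|Du-P|^p\to0$. Then there are affine maps $\ell_k$ with $D\ell_k=P$ and $E(z_0,r_k/2,\ell_k)\to0$.*

*Proof.* Fix $0\le\psi\in C_c^\infty(B_1)$ with $\int\psi=1$. Choose the constant term of $\ell_k$ so that the rescaled map $v=v_k$ satisfies $\int_{Q_1}v\psi\,dz=0$. Below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $\rho,R,\delta$.

We have
$$g(s)\le C\big(\min\{s,1\}+s^{p-1}+as^{q-1}\big).\tag{14}$$
Under either hypothesis, (10) and Hölder's inequality therefore give $\|b\|_{L^1(Q_1)}=o(1)$. The function $t\mapsto\int v\psi\,dx$ has mean zero and total variation at most $C\|b\|_{L^1}$. Poincaré's inequality now gives
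$$\int_{-1}^1\|v(t)\|_{W^{1,p}(B_1)}^p\,dt=o(1).\tag{15}$$

We estimate the right side of (12). Put $\gamma=1-\frac1{2q}\in(\frac12,1)$. By Sobolev's inequality and (15),
$$\int_{Q_R}|v|^2\le CF(R)^{1-\sigma/2}\int_{-1}^1\|v(t)\|_{W^{1,\sigma}(B_1)}^\sigma dt\le o(1)\big(1+F(R)\big)^\gamma.$$
Let $Y=\int_{Q_R}a|Dv|^q$, so that $Y\le CF(R)+o(1)$. By (14), Hölder's inequality, (15) and Lemma 4,
$$\begin{aligned}\int_{Q_R}g(|Dv|)|v|&\le o(1)+CY^{1-\frac1q}\Big(\int_{Q_R}a|v|^q\Big)^{1/q}\\&\le o(1)+C\delta Y+o(1)\,\delta^{-n}\,Y^{1-\frac1q}\big(1+F(R)\big)^{\frac{q-p}{2q}}.\end{aligned}$$
Under the first hypothesis, $Y=o(1)$ and $\frac{q-p}{2q}\le\gamma$. Under the second, $1-\frac1q+\frac{q-p}{2q}\le\gamma$. In both cases the last term is at most $o(1)\delta^{-n}(1+F(R))^\gamma$.

Take $\delta=c(R-\rho)$ with $c$ small. Then (12) and Young's inequality give
$$F(\rho)\le\tfrac14F(R)+\frac{o(1)\,(1+F(R)^\gamma)}{(R-\rho)^{n+1}}\le\tfrac12F(R)+\frac{o(1)}{(R-\rho)^{2q(n+1)}}.$$
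For each $k$, $F(1)$ is finite. The standard iteration lemma [G, Lemma 6.1] removes the term $\frac12F(R)$ and gives $F(\frac12)=o(1)$. ∎

## 5. Excess decay and proof of Theorem 1

**Lemma 11.** *For each $K$ there are $\theta\in(0,\frac14)$, $\varepsilon_0\in(0,1)$ and $C_1$ with the following property. Suppose that $Q_r(z_0)\Subset\Omega_T$ and*
$$|D\ell|\le K,\qquad E(z_0,r,\ell)\le\lambda^2,\qquad0<\lambda\le\varepsilon_0,\qquad r^\beta\le\varepsilon_0\lambda.$$
*Then there is an affine map $\ell'$ with*
$$|D\ell'-D\ell|\le C_1\lambda,\qquad E(z_0,\theta r,\ell')\le\theta^{2\beta}\lambda^2.$$

*Proof.* The constants $C_1$ and $C_2$ found below depend only on the data and $K$. Fix $\theta$ with $C_2\theta^2<\theta^{2\beta}$. Suppose that the conclusion fails for $\varepsilon_0=1/k$, with data $z_k,r_k,\ell_k,\lambda_k$. Let $v_k,b_k,\mathcal A_k$ be the rescaled objects, and put $V_k=v_k/\lambda_k$.

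*Step 1: bounds.* Write $DV_k=U_k+U_k'$, where $U_k=DV_k1_{\{|Dv_k|\le1\}}$. Since $\sigma\le p$, the excess bound gives
$$\operatorname*{ess\,sup}_t\|V_k(t)\|_{L^2(B_1)}\le1,\qquad\int_{Q_1}|U_k|^2\le C,\qquad\int_{Q_1}|U_k'|^\sigma\le C\lambda_k^{2-\sigma}\to0.\tag{16}$$
By (11),
$$\|\lambda_k^{-1}b_k-\mathcal A_kDV_k\|_{L^1(Q_1)}\le C\big(k^{-1}+\omega_{K+1}(\delta)+\lambda_k/\delta\big).$$
Letting $k\to\infty$ and then $\delta\to0$, we get
$$\lambda_k^{-1}b_k-\mathcal A_kDV_k\to0\quad\text{in }L^1(Q_1).\tag{17}$$

*Step 2: compactness in $L^2$.* The sequence $V_k$ is bounded in $L^1(-1,1;W^{1,1}(B_1))$, and $\partial_tV_k$ is bounded in $L^1(-1,1;W^{-n-1,2}(B_1))$. By the Aubin–Lions–Simon theorem [S, Corollary 4], a subsequence converges in $L^1(Q_1)$ to some $V$.

For $M\ge1$, the set $\{|V_k|>M\}$ has measure at most $2M^{-2}$. Let $W=(|V_k|-M)_+$. Since $\|W(t)\|_2\le1$, Sobolev's inequality gives $\|W(t)\|_2^2\le\|W(t)\|_2^\sigma\le C\|W(t)\|_{W^{1,\sigma}}^\sigma$. By (16) and Hölder's inequality,
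$$\int_{Q_1}W^2\le C\int_{\{|V_k|>M\}}\big(|V_k|^\sigma+|U_k|^\sigma+|U_k'|^\sigma\big)\le CM^{\sigma-2}+C\lambda_k^{2-\sigma}.$$
So $|V_k|^2$ is equi-integrable, and $V_k\to V$ in $L^2(Q_1)$. By (16), $\|V\|_2+\|DV\|_2\le C$.

*Step 3: the limit system.* Along a further subsequence, $\mathcal A_k\rightharpoonup\mathcal A$ weakly-$*$ in $L^\infty(-1,1)$. The limit is bounded and elliptic, with the same constants. Since $\mathcal A_k$ does not depend on $x$, (17) gives
$$\int_{Q_1}V_k\cdot\big(\partial_t\phi+\operatorname{div}(\mathcal A_k^{\mathsf T}D\phi)\big)\to0\qquad\text{for }\phi\in C_c^\infty(Q_1;\mathbb R^N).$$
Hence $\partial_tV=\operatorname{div}(\mathcal A(t)DV)$.

Spatial difference quotients of $V$ solve the same system. Repeated energy estimates bound all spatial derivatives of $V$ locally in $L^\infty_tL^2_x$, and hence locally in $L^\infty$. The equation then bounds $\partial_tV$ and $\partial_tDV$. Thus $\bar\ell(x)=V(0)+DV(0)x$ satisfies
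$$|\bar\ell(0)|+|D\bar\ell|\le C_1,\qquad|V-\bar\ell|\le C\rho^2\ \text{ on }Q_\rho\quad(\rho\le\tfrac12).$$

*Step 4: contradiction.* Put $\ell_k'(x)=\ell_k(x)+r_k\lambda_k\bar\ell((x-x_k)/r_k)$. Then $|D\ell_k'-D\ell_k|\le C_1\lambda_k$. Since $G$ is doubling,
$$E(z_k,2\theta r_k,\ell_k')\le C_\theta\lambda_k^2\to0.$$
Apply Lemma 9 on $Q_{2\theta r_k}(z_k)$, with $\ell_k'$ and $K+1$. For every $\varepsilon>0$ we obtain
$$\limsup_{k\to\infty}\frac{E(z_k,\theta r_k,\ell_k')}{\lambda_k^2}\le C\theta^{-n-4}\int_{Q_{2\theta}}|V-\bar\ell|^2+C_\theta\varepsilon\le C_2\theta^2+C_\theta\varepsilon.$$
For small $\varepsilon$ the right side is less than $\theta^{2\beta}$. So the conclusion holds for large $k$, a contradiction. ∎

**Proof of Theorem 1.** Let $z_0$ and $P$ satisfy either hypothesis of Lemma 10. Take the constants of Lemma 11 for $K=|P|+1$, and fix $0<\lambda\le\varepsilon_0$ with $C_1\lambda\le1-\theta^\beta$.

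By Lemma 10 there are $r$ and $\ell_0$ with $D\ell_0=P$, $Q_{2r}(z_0)\Subset\Omega_T$, and
$$r^\beta\le\varepsilon_0\lambda,\qquad E(z_0,2r,\ell_0)\le2^{-n-2}\lambda^2.$$
Then $E(z,r,\ell_0)\le\lambda^2$ for every $z\in Q_r(z_0)$.

For such $z$, apply Lemma 11 successively, with radius $\theta^jr$ and parameter $\lambda_j=\theta^{j\beta}\lambda$. The condition $(\theta^jr)^\beta\le\varepsilon_0\lambda_j$ is preserved. The slopes stay bounded by $K$, because $\sum_jC_1\lambda_j\le1$. We obtain affine maps $\ell_j$ with $E(z,\theta^jr,\ell_j)\le\lambda_j^2$. Since $s\le C(G^{1/2}+G)$, it follows that
$$\rho^{-n-2}\int_{Q_\rho(z)}|Du-(Du)_{Q_\rho(z)}|\le C\lambda(\rho/r)^\beta\qquad\text{for }z\in Q_r(z_0),\ 0<\rho\le r.$$
By Campanato's characterization, $Du\in C^{0,\beta,\beta/2}$ near $z_0$.

Conversely, (3) holds at every point near which $Du$ is continuous. So $\mathcal R$ is open, and the last assertion of the theorem follows. Finally, (3) holds with $P=Du(z_0)$ at every common parabolic Lebesgue point of $Du\in L^p_{\rm loc}$, $a^{1/q}Du\in L^q_{\rm loc}$ and $a^{1/q}\in L^q_{\rm loc}$. Hence $\mathcal R$ has full measure. ∎

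## 6. Proof of Theorem 2

Both constructions use the following observation. Let $\Gamma\subset(0,1)^m$ be compact and nowhere dense with $|\Gamma|>1-\varepsilon$, and let $y_j\in\Gamma$. Then we can inductively choose disjoint closed cubes, or balls, in $(0,1)^m\setminus\Gamma$, with the $j$-th contained in $B_{1/j}(y_j)$ and as small as we wish.

Once $a$ is defined, $X$ denotes the completion of $C_c^\infty(\Omega)$ in the norm $\|D\cdot\|_{L^H}$. It is separable and reflexive, and $X\subset W_0^{1,p}(\Omega)\subset L^2(\Omega)$.

### Case (i)

We use the following result of Balci, Diening and Surnachev [BDS1, Theorem 34 and the construction proving it].

> Under (i), there are $0\le a_0\in C^{0,\alpha}([-1,1]^n)$ and a compactly supported $w_0\in W^{1,p}((-1,1)^n)$ with $a_0^{1/q}Dw_0\in L^q$, such that $w_0$ is not a limit of $C_c^\infty$ functions in the norm $\|D\cdot\|_p+\|a_0^{1/q}D\cdot\|_q$.

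The truncations of $w_0$ converge to $w_0$ in this norm, so we may assume that $w_0$ is bounded. Choose nonnegative $\zeta,\chi\in C_c^\infty((-1,1)^n)$ with $\zeta=1$ on $\operatorname{supp}w_0$ and $\chi=1$ on $\operatorname{supp}\zeta$.

Take $m=n$ and a sequence $(y_j)$ whose tails are all dense in $\Gamma$. Let $J_j=x_j+d_j(-1,1)^n$ be cubes chosen as above. Writing $\phi^{(j)}(x)=\phi((x-x_j)/d_j)$, define
$$a=\sum_jd_j^\alpha(\chi a_0)^{(j)},\qquad f=\sum_j\varepsilon_jw_0^{(j)}.$$
The summands of $a$ have disjoint supports and equal Hölder seminorms, so $a\in C^{0,\alpha}$. Choose $\varepsilon_j>0$ so small that $|f|\le\frac12$ and $Df\in L^H$.

Let $u$ minimize
$$\int_\Omega\frac1p(1+|Du|^2)^{p/2}+\frac{a}q(1+|Du|^2)^{q/2}\,dx$$
over $f+X$. Then $u$ is a stationary weak solution of (1), (2).

We claim that $Du\notin L^\infty(J_j)$ for every $j$. Suppose otherwise. Choose $\varphi_k\in C_c^\infty(\Omega)$ with $\varphi_k\to u-f$ in $X$. The functions $u-\varphi_k$ are Lipschitz on $J_j$. They converge to $f$ in $L^p$, and their gradients converge in $L^H$.

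Let $u_k$ be their truncations at the levels $\pm1$. The functions $\zeta^{(j)}u_k$ are Lipschitz with compact support in $J_j$. Since $|f|\le\frac12$, dominated convergence gives
$$D(\zeta^{(j)}u_k)\to D(\zeta^{(j)}f)=\varepsilon_jDw_0^{(j)}\quad\text{in }L^H.$$
On $\operatorname{supp}\zeta^{(j)}$ we have $a=d_j^\alpha a_0^{(j)}$. Rescaling and mollifying, we obtain a smooth approximation of $w_0$, which is impossible.

Every neighbourhood of a point of $\Gamma$ contains some $J_j$. So $\Sigma=\Gamma\times(0,1)$ has the required property.

### Case (ii)

Here thin tubes on which $a>0$ carry short, high pulses from the boundary into the interior.

**Parameters.** Choose $0<\gamma<\frac{n-1}2$ and $\kappa>0$ with
$$\gamma p+p-(n-1)<\kappa<\gamma q-\alpha-(n-1).\tag{18}$$
To see that this is possible, consider $\gamma=\frac{n-1}2$. The interval in (18) is then nonempty by (ii). Its left endpoint is at least $\frac2{n+2}$, because $p\ge\frac{2n}{n+2}$. Now decrease $\gamma$ slightly.

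**Coefficient and data.** Write $x=(x',x_n)$ and take $m=n-1$. Choose a sequence $(y_j,t_j)$ whose tails are all dense in $\Gamma\times(0,1)$. Choose balls $B^j=B_{d_j}(x_j')\subset\mathbb R^{n-1}$ whose closed doubles are as in the observation above. With $\tau_j=d_j^\kappa$, we also require $d_j\le2^{-j}$ and $[t_j-2\tau_j,t_j+2\tau_j]\subset(0,1)$.

Let $\psi$ be smooth, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Define
$$a(x)=\sum_j(d_j-|x'-x_j'|)_+^\alpha,\qquad f(x,t)=\sum_jd_j^{-\gamma}\,\psi\Big(\frac{|x'-x_j'|}{d_j}\Big)\psi\Big(\frac{|t-t_j|}{\tau_j}\Big).$$
Then $a\in C^{0,\alpha}$ and $a|Df|=0$. By the choice of parameters,
$$\int_{\Omega_T}|Df|^p\le C\sum_jd_j^{\kappa+n-1-p-\gamma p}<\infty,\qquad\int_0^1\|\partial_tf\|_{L^2(\Omega)}\,dt\le C\sum_jd_j^{\frac{n-1}2-\gamma}<\infty.$$
In particular, $f\in C([0,1];L^2)$ and $Df\in L^H(\Omega_T)$.

**The solution.** We use the Galerkin–Minty method [L, Chapter 2] to solve
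$$\partial_tw-\operatorname{div}A(x,Df+Dw)=-\partial_tf,\qquad w(0)=0,\qquad w(t)\in X\ \text{ for a.e. }t.$$
The field (2) is monotone, and
$$A(x,Df+\xi)\cdot\xi\ge cH(x,|\xi|)-C\big(1+H(x,|Df|)\big).$$
Testing the Galerkin equations with their solutions $w_k$ therefore bounds $w_k$ in $L^\infty_tL^2_x$ and $Dw_k$ in $L^H(\Omega_T)$. Along a subsequence, $w_k$ converges weakly to some $w$, and $A(x,Df+Dw_k)$ converges weakly to a flux $b$. We have $w(t)\in X$ for almost every $t$, and $\partial_tw=\operatorname{div}b-\partial_tf$ holds against all elements of $X$.

Since $a$ is independent of $t$, mollification in time converges both in $L^H$ and for fluxes. It gives $w\in C([0,1];L^2)$ and
$$\tfrac12\|w(1)\|_2^2+\int_{\Omega_T}b\cdot Dw=-\int_{\Omega_T}w\,\partial_tf.$$
Compare this with the same identity for $w_k$, and use $w_k(1)\rightharpoonup w(1)$ in $L^2$. We get
$$\limsup_k\int_{\Omega_T}A(x,Df+Dw_k)\cdot Dw_k\le\int_{\Omega_T}b\cdot Dw.$$
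Minty's argument gives $b=A(x,Df+Dw)$. Thus $u=f+w\in C([0,1];L^2)$ is a weak solution.

**Unboundedness.** On $Z_j=\frac12B^j\times(0,1)\times(t_j-\tau_j,t_j+\tau_j)$ we have $f=d_j^{-\gamma}$ and $a\ge(d_j/2)^\alpha$. Since $w$ vanishes at $x_n=0$,
$$\int_{Z_j}|w|^q\le\int_{Z_j}|\partial_{x_n}w|^q\le Cd_j^{-\alpha}\int_{\Omega_T}a|Dw|^q\le Cd_j^{-\alpha}.$$
By (18),
$$\frac1{|Z_j|}\int_{Z_j}|d_j^\gamma u-1|^q\le Cd_j^{\gamma q-\alpha-(n-1)-\kappa}\to0.$$

Let $\Sigma=\Gamma\times(0,1)\times(0,1)$. Any neighbourhood of a point of $\Sigma$ contains a fixed fraction of $Z_j$ for infinitely many $j$. Hence $u$ is essentially unbounded there. Since $u\in L^\infty_tL^2_x$, a local bound on $Du$ would give a local bound on $u$. So $Du$ is also essentially unbounded near every point of $\Sigma$. ∎

## References

[BDS1] A. Kh. Balci, L. Diening, M. Surnachev, *New examples on Lavrentiev gap using fractals*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1906.04639.

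[BDS2] A. Kh. Balci, L. Diening, M. Surnachev, *Scalar minimizers with maximal singular sets and lack of Meyers property*, arXiv:2312.15772.

[BGS1] M. Bulíček, P. Gwiazda, J. Skrzeczkowski, *Parabolic equations in Musielak–Orlicz spaces with discontinuous in time N-function*, arXiv:1911.10826.

[BGS2] M. Bulíček, P. Gwiazda, J. Skrzeczkowski, *On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals*, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2110.13945.

[CGK] I. Chlebicka, P. Garain, W. Kim, *Gradient higher integrability of bounded solutions to parabolic double-phase systems*, arXiv:2512.11294.

[CM] M. Colombo, G. Mingione, *Regularity for double phase variational problems*, Arch. Ration. Mech. Anal. 215 (2015).

[E] L. C. Evans, *Quasiconvexity and partial regularity in the calculus of variations*, Arch. Ration. Mech. Anal. 95 (1986).

[FMM] I. Fonseca, J. Malý, G. Mingione, *Scalar minimizers with fractal singular sets*, Arch. Ration. Mech. Anal. 172 (2004).

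[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[KKM] W. Kim, J. Kinnunen, K. Moring, *Gradient higher integrability for degenerate parabolic double-phase systems*, arXiv:2207.06807.

[KO] B. Kim, J. Oh, *Bounded solutions and interpolative gap bounds for degenerate parabolic double phase problems*, arXiv:2511.13454.

[L] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[OSS] J. Ok, G. Scilla, B. Stroffolini, *Partial regularity for parabolic systems of double phase type*, arXiv:2510.03849.

[S] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).

[SD] *Optimal approximation results for non-standard growth functionals in the super-dimensional case*, preprint, arXiv:2611.15428.
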